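\documentclass{article}
\usepackage{indentfirst,amsmath,amssymb,amsthm}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Genus minimizers in lens spaces are rarely unique}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A simple knot in a lens space has the least rational genus in its homology class. Greene and Ni found special classes that contain other genus minimizers. We show that every class of rational genus at least $\frac32$ contains another one, and that in any lens space of large order almost every class contains infinitely many. In $L(p,1)$, every class of rational genus at least $\frac12$ contains infinitely many.
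\end{abstract}

\section{Introduction}

Knot Floer homology detects a natural extension of the Seifert genus to knots in a rational homology sphere \cite{Ni}. A {\it rational Seifert surface} for an oriented knot $K$ is a connected oriented surface $F$, properly embedded in the exterior of $K$, whose boundary consists of parallel curves oriented coherently with $K$. With $\mu$ the meridian, the {\it rational genus} of Calegari and Gordon \cite{CG} and Turaev's function \cite{Tu} on first homology are
$$
g_r(K)=\min_F\frac{\max\{0,-\chi(F)\}}{2|[\mu]\cdot[\partial F]|},\qquad \Theta(a)=\min_{[K]=a}2g_r(K).
$$
A knot attaining the second minimum is a {\it genus minimizer}.

Each nonzero class in a lens space $L(p,q)$ contains exactly one {\it simple knot}, the union of an arc in each of the two standard meridian disks of the genus one Heegaard splitting. Simple knots are {\it Floer simple}, meaning that $\widehat{HFK}$ has rank $p$, and Ni and Wu \cite{NW} deduced that they are genus minimizers. Motivated by the Berge conjecture, Rasmussen \cite{Ras} asked whether they are the only ones. He noted that for primitive classes with $\Theta<\frac12$ this follows from a theorem of Baker \cite{Baker}.

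Greene and Ni \cite{GN} showed that the answer is negative for infinitely many triples $(p,q,a)$, and they report an independent proof by Baker. Their examples either have order two or lie in a class $k$ with $p/q\ge2k$. They also found infinitely many minimizers in the order two class of $L(2k,1)$ when $k$ is large or $6\le k\le13$, and they expected the same for all $k\ge4$. We show that uniqueness fails in {\em every} class of moderately large genus.

\begin{thm}\label{thm:Count}
Every homology class $a$ in a lens space contains at least $\lfloor\Theta(a)\rfloor-1$ pairwise non-isotopic genus minimizers. In particular, a simple knot of rational genus at least $\frac32$ is never the unique genus minimizer in its class.
\end{thm}

Moreover, having infinitely many minimizers is the typical behavior.

\begin{thm}\label{thm:Most}
For each $\epsilon>0$ there is a $p_0$ such that, in every lens space $L(p,q)$ with $p\ge p_0$, all but at most $\epsilon p$ homology classes contain infinitely many non-isotopic genus minimizers.
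\end{thm}

When $q=1$ we obtain an explicit threshold.

\begin{thm}\label{thm:Lp1}
Every class $a\in H_1(L(p,1))$ with $\Theta(a)\ge1$ contains infinitely many non-isotopic genus minimizers. For $0\le k\le p/2$, this applies to the classes $\pm k$ unless $k\le2$, or $k=3$ and $p\le8$.
\end{thm}

\noindent This confirms the expectation of Greene and Ni, and it covers primitive classes as well. Any knot in a lens space with $2g_r<1$ is Floer simple (Proposition~\ref{prop:Floer}), and Baker, Grigsby and Hedden \cite{BGH} conjecture that Floer simple knots in lens spaces are simple. Their conjecture would therefore make the threshold in Theorem~\ref{thm:Lp1} sharp. We have not decided whether that threshold holds for all $q$. In general, uniqueness remains open for $1\le\Theta<3$, and we do not know whether every class with $\Theta$ sufficiently large contains infinitely many minimizers.

The idea is to cut a simple knot into two components along a band and to reconnect them along a different band of the same cost. We find the bands in a minimal surface described level by level along a path in the Farey tessellation, in the manner of Bredon--Wood \cite{BW} and Floyd--Hatcher \cite{FH}. Greene and Luecke \cite{GL} built taut surfaces for simple knots from a rational domain, which reappears in the proof of Theorem~\ref{thm:Formula}. Greene, Liang and Luecke \cite{GLL} use level arcs to study planar Seifert surfaces of simple knots. Our infinite families come from a version of Osoinach's annulus twist \cite{Os}, as do those of \cite{GN}. We tell the knots apart with type 1 invariants of the kind introduced by Kirk and Livingston \cite{KL}.

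Section~\ref{sect:Strips} describes the band moves and the invariants. Section~\ref{sect:Surface} constructs the surfaces and computes $\Theta$. Sections~\ref{sect:Slide}, \ref{sect:Fan} and \ref{sect:Most} prove Theorems~\ref{thm:Count}, \ref{thm:Lp1} and \ref{thm:Most}, respectively.

\section{Strips and crossing changes}\label{sect:Strips}

Throughout, $L=L(p,q)$ with $p>q\ge1$, $H=H_1(L)$, and $a\in H$ is nonzero. Knots and links are oriented. The orientation of $L$ plays no role.

\begin{defn}
A {\it spanning surface} for a link $J\subset L$ is an oriented surface $F$ without closed components, properly embedded in the exterior of $J$, whose boundary crosses each meridian exactly $p$ times, always in the direction of $J$. Near $J$ it consists of $p$ cyclically ordered half-planes, its {\it sheets}. A set of consecutive sheets is a {\it bundle}.

A {\it strip of width $k$}, where $0<k<p$, is an embedded rectangle $R=[0,1]\times[0,1]$ in the exterior that meets $F$ transversely in $k$ arcs $[0,1]\times\{y\}$. We require that $R\cap\partial\nu(J)=\{0,1\}\times[0,1]$ and that these two sides lie in distinct meridians.
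\end{defn}

If $J$ is a knot, each component of $F$ is a rational Seifert surface, so
\begin{equation}\label{eq:Upper}
2g_r(J)\le\max\{0,-\chi(F)/p\}.
\end{equation}
A neighborhood in $F$ of an arc of $R\cap F$ is a band attached to $J$. Surgery along this band gives a link $J_R$ homologous to $J$.

\begin{lem}\label{lem:Strip}
Let $R$ have width $k$. Then $J_R$ has a spanning surface $F_R$, equal to $F$ away from $R$, with
$$\chi(F_R)=\chi(F)+2k-p.$$
Along each of the two new arcs of $J_R$, the $p-k$ sheets missed by one end of $R$ continue to the $p-k$ sheets missed by the other. These two bundles are joined by a strip $R^*$ of width $p-k$, and $(J_R)_{R^*}=J$.
\end{lem}
\begin{proof}
Take a ball neighborhood of $R$ and the meridian disks at its ends. It meets $J$ in two arcs. It meets $F$ in $k$ disks that run along both arcs and $2(p-k)$ disks that run along just one. On the boundary sphere we see a cycle of four punctures of alternating signs, in which consecutive punctures are joined by $k$, $p-k$, $k$ and $p-k$ parallel arcs of $F$. The band surgery joins the punctures in the other way. Fill in the same boundary pattern with the roles of $k$ and $p-k$ exchanged. This replaces $2p-k$ disks by $p+k$ disks, and the remaining claims are visible in the new filling.
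\end{proof}

\begin{cor}\label{cor:Reconnect}
Let $K$ be a knot in the class $a$ with a spanning surface $F$ such that $-\chi(F)/p=\Theta(a)$, and let $R$ be a strip. If a strip $R'$ for $F_R$ has the same width as $R^*$ and joins the two components of $K_R$, then $(K_R)_{R'}$ is a genus minimizer in the class $a$.
\end{cor}
\begin{proof}
The two changes in Euler characteristic cancel, so \eqref{eq:Upper} applies.
\end{proof}

We build strips by moving a bundle. It may travel along $J$ at any small distance, and it may cross along a strip that meets all of its sheets. In doing so it sweeps out a rectangle meeting $F$ in parallel arcs.

Suppose that a bundle of $k$ sheets returns to its initial position and sweeps out an embedded annulus with core $c$. We call this annulus a {\it stack}. It has a neighborhood $c\times[-1,1]\times[0,1]$ meeting $F$ in $k$ annuli $c\times[-1,1]\times\{y\}$. A strip $R$ of width $k$ {\it crosses the stack once} if it meets such a neighborhood in $\{\mathrm{pt}\}\times[-1,1]\times[0,1]$. In that case, $N$ Dehn twists of $c\times[-1,1]$ turn $R$ into a strip $R^N$ of width $k$ whose band winds $N$ times around $c$.

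We turn to the invariants. At the instant of a crossing change, a knot in the class $a$ splits into two {\it lobes}, whose classes are $g$ and $a-g$ for some $g\in H$.

\begin{lem}[cf.\ \cite{KL}]\label{lem:Invt}
Let $\omega\colon H\to\mathbb C$ satisfy $\omega(0)=0$ and $\omega(g)=\omega(a-g)$. There is an isotopy invariant $v_\omega$ of knots in the class $a$ which increases by $\omega(g)$ when a negative crossing with a lobe of class $g$ is made positive.
\end{lem}
\begin{proof}
The space $\mathcal M$ of smooth loops in the class $a$ is connected. We must show that the signed sum of $\omega$ over the crossing changes in a generic closed path in $\mathcal M$ vanishes. In a generic family of loops parametrized by a compact oriented surface, the double points form an oriented $1$--manifold on which the classes of the lobes are locally constant. The components with $g\notin\{0,a\}$ are compact, because a short lobe is null-homologous. Hence the sum over the boundary of the family is zero, and the sum defines a homomorphism $\pi_1(\mathcal M)\to\mathbb C$. Since $\pi_1(L)$ is finite and $\pi_2(L)=0$, the group $\pi_1(\mathcal M)$ is finite, so this homomorphism is trivial.
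\end{proof}

We record two computations. First, a full twist on several strands with directions $\epsilon_i=\pm1$ is undone by one crossing change for each pair. It therefore changes $v_\omega$ by
\begin{equation}\label{eq:Twist}
\pm\sum_{i<j}\epsilon_i\epsilon_j\,\omega(g_{ij}),
\end{equation}
where $g_{ij}$ is the class of the part of the knot from strand $i$ to strand $j$.

Second, consider a band sum of knots $K_-$ and $K_+$ with $[K_+]=b$. Pass the band through itself at a place where its core forms a loop of class $g$. This makes four crossing changes, and it changes $v_\omega$ by $\pm P_\omega(g)$, where the sign is that of the crossing change of the core and
$$
P_\omega(g)=\omega(g)+\omega(-g)-\omega(b+g)-\omega(b-g).
$$
For a character $\psi\colon H\to S^1$, put $\omega_\psi(g)=(1-\psi(g))(1-\psi(a-g))$. Expanding gives
\begin{equation}\label{eq:Pass}
P_{\omega_\psi}(g)=-\big(\psi(g)+\psi(-g)\big)\,\omega_\psi(b).
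\end{equation}
Note that $\omega_\psi(b)\ne0$ if $\psi$ is injective and $b\notin\{0,a\}$.

\section{Seifert surfaces for simple knots}\label{sect:Surface}

Write $X(u),Y(u)$ for the coordinates of $u\in\bR^2$, $u\wedge u'$ for the determinant, and $\|t\|$ for the distance from $t$ to $\bZ$. Let $\Lambda$ be the lattice generated by $\alpha=(1,0)$ and $(q/p,1)$. It contains $\beta=(0,p)$. Put $T=\bR^2/\Lambda$. We obtain $L$ from $T\times I$ by attaching solid tori with meridians $\alpha$ at the bottom and $\beta$ at the top. The coordinate $Y$ identifies $H=\Lambda/\langle\alpha,\beta\rangle$ with $\bZ/p\bZ$. Define $\xi\in(0,1)$ by $\xi\equiv aq/p\pmod1$, and set $z_0=(\xi,0)$. The simple knot in the class $a$ runs horizontally from $0$ to $z_0$ and then vertically to a lattice point.

Let $\{u_i,u_i'\}$, $1\le i\le n$, be the bases of $\Lambda$ with $u_i$ in the open first quadrant and $u_i'$ in the open second quadrant. They are the edges of the Farey tessellation that separate $\alpha$ from $\beta$. In their natural order, $u_1-u_1'=\alpha$, $u_n+u_n'=\beta$, and each basis comes from the previous one by replacing one of the two vectors with their sum. The $i$th basis lies between the Farey triangles
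$$
\Delta_{i-1}=\pm\{u_i,u_i',u_i-u_i'\},\qquad\Delta_i=\pm\{u_i,u_i',u_i+u_i'\}.
$$
The height $h_i=\max_{\Delta_i}Y$ increases from $1$ to $p$, at most doubling each time, while $\max_{\Delta_i}X$ decreases from $1$. Put
$$
\ell_i=\min\{\|z_0\wedge u_i\|,\|z_0\wedge u_i'\|\},\qquad S=\ell_1+\dots+\ell_n.
$$

\begin{thm}\label{thm:Formula}
$\Theta(a)=\max\{0,S-1\}$.
\end{thm}

When $a$ has order two, this recovers the count of crosscaps in \cite{BW}. The proof requires the surfaces that we use in the rest of the paper, so we construct them first.

Each $\Delta_i$ determines a triangulation of the plane with vertex set $\Lambda$. Call a vector $e\in\Lambda-z_0$ an {\it arc}. Its {\it weight} for $\Delta_i$ is the barycentric coordinate of $z_0$ at the vertex $z_0+e$, namely
\begin{equation}\label{eq:Weight}
\max\Big\{0,\ 1-\max_{u\in\Delta_i}|u\wedge e|\Big\}.
\end{equation}
The weights are multiples of $1/p$, are less than $1$, and sum to $1$. To avoid degenerate cases, we fix a generic point $z$ very near $z_0$ and draw $e$ as the segment from $z$ to $z_0+e$. In $T$ it runs from $z$ to the image $w$ of $\Lambda$.

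Consider the lattice parallelogram spanned by $u_i,u_i'$ that contains $z$. Its corners give four arcs, and passing from $\Delta_{i-1}$ to $\Delta_i$ flips its diagonal. The two {\it falling} arcs, at the ends of the old diagonal, each lose weight $\ell_i$. The two {\it rising} arcs each gain $\ell_i$. All other arcs have weight zero. We let this {\it $i$th step} last for time $\ell_i$, with the four weights changing at unit speed. Weights are then defined at all times $s\in[0,S]$. At time $0$ they are carried by two horizontal arcs, and at time $S$ by two vertical arcs.

The four arcs of the $i$th step cut $T$ into two quadrilateral faces. In each face the rising arcs are opposite sides. Let $Q_i$ be the face whose oriented boundary is the sum of the rising arcs minus the sum of the falling arcs, and let $Q_i'$ be the other.

Take $I=[0,S]$. The simple knot $K$ consists of the two {\it strands} $z\times I$ and $w\times I$ and a chord in a meridian disk at each end. We build a spanning surface $F$ as follows.
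\begin{itemize}
\item At each level $s\in\frac1p\bZ$, an arc of weight $k/p$ contributes $k$ parallel copies of itself.
\item Between consecutive levels, a saddle replaces one copy of each falling arc by one copy of each rising arc. {\em The saddle may be placed in either face.}
\item At each end, the chord cuts the meridian disk into two halves, and $p$ copies of these halves cap off the $p$ arcs.
\end{itemize}
The surface is built from $p$ disks by adding $pS$ bands and then gluing on $p$ disks, each along one arc. Whichever faces we choose,
\begin{equation}\label{eq:Euler}
-\chi(F)/p=S-1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:Formula}]
The upper bound follows from \eqref{eq:Upper} and \eqref{eq:Euler}. For the lower bound we use two facts from \cite{NW}. First, $\Theta(a)=2g_r(K)$. Second, by Ni's theorem \cite{Ni}, \cite[Theorem 2.2]{NW}, a minimal genus rational Seifert surface $F'$ for a knot satisfies
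\begin{equation}\label{eq:Ni}
1-\chi(F')/|[\mu]\cdot[\partial F']|=A_{\max}-A_{\min},
\end{equation}
where the right side is the spread of the Alexander gradings of $\widehat{HFK}$. So it suffices to show that this spread is at least $S$ for $K$.

Place every saddle in $Q_i$. The part of $F$ in $T\times I$ then projects to the $2$--chain $pD$, where $D=\sum\ell_iQ_i$. The boundary of $D$ lies on the two closed curves formed by the horizontal and the vertical arcs. These curves cut $T$ into $p$ regions. Push-offs of the curves form a doubly pointed Heegaard diagram for $K$ with one generator in each region and no differential.

The Alexander gradings of two generators differ by the linking number of $K$ with a loop that joins them along one curve and returns along the other \cite[Section 2]{NW}. Draw the two halves of this loop at levels $0$ and $S$, where they miss $F$, and connect them by segments of the form $\{\mathrm{pt}\}\times I$. We see that the linking number is, up to sign, the difference of the multiplicities of $D$. It remains to show that $D$ takes the multiplicities $S$ and $0$.

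We construct nested paths $\gamma_1\supset\dots\supset\gamma_n$ such that $\gamma_i$ crosses $Q_i$ from one rising side to the other. Choose $\gamma_1$ arbitrarily. The three arcs of the triangle of $\Delta_i$ containing $z$ cut $T$ into a hexagon, whose opposite sides come from the same arc. Two of the three arcs rose in step $i$. Step $i+1$ flips a different side of the triangle, so one of these two, say $e$, keeps rising, and the other two arcs fall.

The path $\gamma_i$ runs from a side $e$ of the hexagon to a side two places away. The fourth arc of step $i+1$ is a rising arc, and it divides the hexagon into two faces, each with a side $e$ in the middle of its three hexagon sides. So $\gamma_i$ starts in one of these faces and leaves it through the fourth arc. That face is $Q_{i+1}$, because it lies on the same side of $e$ as $Q_i$. Let $\gamma_{i+1}$ be the initial segment of $\gamma_i$ in it.

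Thus the interiors of the $Q_i$ have a common point, where $D$ has multiplicity $S$. The same argument for the faces $Q_i'$ gives a point of multiplicity $0$.
\end{proof}

The freedom in placing the saddles is our main tool.

\begin{lem}\label{lem:Rotate}
Fix levels $s<s'$, and follow the sheets along either strand from $s'$ down to $s$. Moving a saddle between these levels from $Q_i$ to $Q_i'$ rotates the arrival positions by one sheet, in a direction independent of the saddle. Moving $p$ saddles restores the arrival positions and gives the sheets one more full twist about the strand.
\end{lem}
\begin{proof}
Project the part of $F$ between the levels to the twice-punctured torus. Moving a saddle subtracts the fundamental class from this $2$--chain. Hence the sum of the angles through which the $p$ sheets turn about a given puncture changes by one full turn, with a fixed sign. The sheets keep their cyclic order, so each moves by one position.
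\end{proof}

In particular, if $s'-s\ge1$, then we can make a given bundle at level $s'$ arrive at any bundle of the same size on the same strand at level $s$.

Suppose that an arc $e$ has weight $1-\tau>0$ at a level $s$. Its parallel copies lie in a strip $R\subset T\times\{s\}$ of width $p(1-\tau)$. To {\it cut along $e$} is to pass to the link $K_R=K_-\cup K_+$, with $K_-$ below the level and $K_+$ above it. The new arc of $K_-$, which is parallel to $e$, is the {\it cap}. The bundle of $p\tau$ sheets missed by $R$ is the {\it gap}. The strip $R^*$ runs from $K_+$ to the gap at the middle of the cap.

\begin{lem}\label{lem:Ends}
A horizontal arc falls whenever its weight is positive, and a vertical arc rises whenever its weight is positive. In particular, horizontal arcs have weight zero for $s\ge1$, and vertical arcs have weight zero for $s\le S-1$. If we cut along an arc that is neither horizontal nor vertical, then $[K_\pm]\notin\{0,a\}$.
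\end{lem}
\begin{proof}
By \eqref{eq:Weight} and the monotonicity of $\max_{\Delta_i}Y$ and $\max_{\Delta_i}X$, the weight of a horizontal arc never increases and that of a vertical arc never decreases. An arc of positive weight is always rising or falling, which gives the first two claims.

For the last, $e$ has positive weight for some $\Delta_i$. The weighted sum of all arcs is zero, so $e$ is a convex combination of vectors in $\Delta_i\cup\{0\}$ in which $0$ has positive coefficient. Thus $0<|X(e)|<1$ and $0<|Y(e)|<p$. Up to sign, $[K_-]$ is the difference between $e$ and a horizontal arc, and $[K_+]$ is the difference between $e$ and a vertical arc. Neither lies in $\langle\alpha,\beta\rangle=\bZ\times p\bZ$, and $[K_-]+[K_+]=a$.
\end{proof}

\section{Sliding a band}\label{sect:Slide}

\begin{lem}\label{lem:Thick}
Some non-horizontal arc has weight at least $\frac12$ at a level $s_1<1$. Some non-vertical arc has weight at least $\frac12$ at a level $s_2>S-1$.
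\end{lem}
\begin{proof}
Consider the step in which the last horizontal arc drops to weight zero. It ends before time $1$. At its start the falling arcs have weights $t_1\le t_2$, the rising arcs have weights $1-t_1-t_2$ and $0$, and the step lasts for time $t_1$. If $t_2\le\frac12$, then a rising arc, which cannot be horizontal, ends the step with weight $1-t_2\ge\frac12$. If $t_2>\frac12$, then the arc of weight $t_2$ survives the step, so it is not horizontal. The second statement follows by reversing time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Count}]
We may assume $\Theta(a)=S-1\ge3$. Let $f_1,f_2$ be the arcs given by Lemma~\ref{lem:Thick}. By Lemma~\ref{lem:Ends}, neither is horizontal or vertical. For $0\le j\le p(s_2-s_1)$, let $F_j$ be a surface in which exactly $j$ of the saddles between levels $s_1$ and $s_2$ lie in the faces $Q_i'$, the choices elsewhere being fixed.

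Cut along $f_2$ at level $s_2$. The gap has at most $p/2$ sheets. Start on $K_+$ and follow $R^*$ until just before the cap. Then follow the gap along the cap and down the strand $w$ to level $s_1$. At that level $f_1$ has at least $p/2$ copies. By Lemma~\ref{lem:Rotate}, our bundle arrives among them for all $j$ in some residue class modulo $p$. For such $j$, cross along $f_1$ and end on the strand $z$. This gives a strip of the same width as $R^*$, so by Corollary~\ref{cor:Reconnect} its surgery is a genus minimizer $K_j$. Since $s_2-s_1>\Theta(a)-1$, there are at least $\lfloor\Theta(a)\rfloor-1$ such values of $j$.

By Lemma~\ref{lem:Rotate}, $K_{j+p}$ is obtained from $K_j$ by a full twist, whose handedness is independent of $j$, on three strands: the strand $w$ and the two sides of the band. The twisting disk divides $K_j$ into three parts.
\begin{itemize}
\item The first descends the band, crosses along $f_1$, runs around the bottom of $K_-$ and ascends the strand $w$. It joins two oppositely directed strands. Its class $a_1$ is that of the lower component obtained by cutting $K$ along $f_1$.
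\item The second runs over the cap, down the strand $z$ and back up the band. It joins two strands with the same direction. Call its class $a_2$.
\item The third runs around $K_+$ and joins the two sides of the band. Its class is $a_3=[K_+]$.
\end{itemize}
(If $K$ descends the strand $w$, reverse each of these descriptions.) By \eqref{eq:Twist},
$$
v_\omega(K_{j+p})-v_\omega(K_j)=\pm\big(\omega(a_2)-\omega(a_1)-\omega(a_3)\big),
$$
with a sign independent of $j$. Let $\omega$ be $0$ on $\{0,a\}$ and $1$ elsewhere. Then $\omega(a_1)=\omega(a_3)=1$ by Lemma~\ref{lem:Ends}, so the right side is a nonzero constant. Hence the knots $K_j$ are pairwise non-isotopic.
\end{proof}

\section{Twisting a band in a fan}\label{sect:Fan}

Let $x$ be a vector occurring in one of the bases $\{u_i,u_i'\}$. The steps whose bases contain $x$ are consecutive. They occupy a time interval $[\sigma,\sigma']$, which we call the {\it fan} of $x$. Put $t=\|z_0\wedge x\|$ and $k=pt$, and assume $t>0$.

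During the fan, all arcs of positive weight end on the two lattice lines parallel to $x$ that are adjacent to $z_0$. Redraw the plane so that these lines run north--south, with the nearer one on the right. The {\it right} arcs have total weight $1-t$, and the {\it left} arcs have total weight $t$. Choose north so that in every step of the fan the falling arcs end at the northwest and southeast corners of the parallelogram. Then the right weight passes at unit speed from each arc to its northern neighbor, and the left weight from each arc to its southern neighbor. An arc is {\it full} when it carries all the weight on its side. Consecutive right arcs are full at intervals of $1-t$, and consecutive left arcs at intervals of $t$.

The four arcs of a step divide the parallelogram into four triangles. The north and south triangles form one face, and we call a saddle in it a {\it $z$--saddle}. The east and west triangles form the other face, and we call a saddle in it a {\it $w$--saddle}. Label each sheet at $z$ or $w$ as left or right according to its arc. Suppose that we descend through a saddle, so that rising arcs are replaced by falling ones.
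\begin{itemize}
\item For a $z$--saddle, the sheets at $w$ keep their labels. The sheets at $z$ turn by one position, the southernmost left sheet becoming the southernmost right sheet. Indeed, the corner of the face just south of $z$ lies between the rising left arc and the falling right arc.
\item For a $w$--saddle, the sheets at $z$ keep their labels. The sheets at $w$ turn by one position, the southernmost right sheet {\em passing south of $w$} to become the southernmost left sheet. Indeed, the corner of the face just south of $w$ lies between the rising right arc and the falling left arc.
\end{itemize}

\begin{prop}\label{prop:Fan}
Suppose that $[x]\in H$ has order at least $7$, that a left arc is full at a time $s_1\ge\sigma$, and that a right arc is full at a time $s_3$ with
$$s_1+2t\le s_3,\qquad s_3+1-t<\sigma'.$$
Then $a$ contains infinitely many non-isotopic genus minimizers.
\end{prop}
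\begin{proof}
Put $s_2=s_1+t$ and $s_4=s_3+1-t$. Let $f_1,f_2$ be the left arcs that are full at $s_1,s_2$, and let $f_3,f_4$ be the right arcs that are full at $s_3,s_4$. Choose the saddles as follows:
\begin{itemize}
\item between $s_3$ and $s_4$, take $k$ $z$--saddles and $p-2k$ $w$--saddles;
\item between $s_2$ and $s_3$, take $k$ $w$--saddles and let the rest be $z$--saddles;
\item between $s_1$ and $s_2$, let all $k$ saddles be $w$--saddles.
\end{itemize}
Cut along $f_4$ at level $s_4$. The gap consists of the $k$ left sheets. The arc $f_4$ rises before $s_4$ and falls after it, so Lemma~\ref{lem:Ends} gives $b=[K_+]\notin\{0,a\}$.

We first construct a stack. Follow the gap from the cap down the strand $z$. At level $s_3$ it has become the $k$ southernmost right sheets. Cross along $f_3$ and descend the strand $w$. The bundle passes south of $w$ and, at level $s_2$, has become the left sheets. Cross along $f_2$ and descend the strand $z$, where the bundle remains the left sheets. Cross along $f_1$ and ascend the strand $w$, staying closer to it than before. On the way up to level $s_4$ we pass exactly $p$ $w$--saddles, so the bundle makes one full turn and returns to the gap. Crossing the cap closes it up.

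The result is a stack which $R^*$ crosses once. By Corollary~\ref{cor:Reconnect}, surgery along $(R^*)^N$ gives a genus minimizer $K_N$ for every $N\ge0$.

Next we determine the knot type in $L$ of the core $c$ of the stack. Its ascending part may be isotoped onto the strand $w$. Change one crossing by passing its descending part at $w$ through the ascending part, so that it goes north of $w$ rather than south. The lobes of this crossing have classes $\pm[f_1-f_2]=\pm[x]$.

The new curve is a trivial knot. To see this, note that $f_3,f_4$ and the loop through $w$ parallel to $x$ bound a triangle in $T$, and that $f_1,f_2$ bound a triangle on the other side of the same loop. The union is a quadrilateral, embedded except at its vertices, and $f_2$ and $f_3$ meet at its southern vertex. The new curve projects to the boundary of this quadrilateral with the corners rounded inward, which is an embedded null-homotopic curve in $T$.

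Finally we distinguish the knots. The spiraling part of the band lies in a thin solid torus $V$ around $c$. Keeping $V$ fixed near the point where the band enters and leaves, deform it into a small ball around that point. We can do so with exactly one self-crossing of $V$, whose lobes have classes $\pm g$, where $g=[x]$. Each time $V$ passes through $K_\pm$ or through the rest of the band, it causes $O(N)$ crossing changes. The self-crossing passes the band through itself $N^2$ times, always with the same sign. Since $c$ is null-homologous, the loop has class $\pm g$ each time.

The resulting knot agrees with $K$ outside a ball that meets $K$ only in the two sides of the band. So it can be changed into $K$ by crossing changes that each have a lobe of class $0$ or $b$. If $\omega(b)=0$, we conclude that
$$
v_\omega(K_N)=\pm N^2P_\omega(g)+O(N).
$$
As $g$ has order at least $7$, there are injective characters $\psi,\psi'$ of $H$ with $\psi(g)+\psi(-g)\ne\psi'(g)+\psi'(-g)$. Take
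$$\omega=\omega_\psi/\omega_\psi(b)-\omega_{\psi'}/\omega_{\psi'}(b).$$
Then $\omega(b)=0$, and $P_\omega(g)\ne0$ by \eqref{eq:Pass}. Thus $v_\omega(K_N)$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lp1}]
By reversing orientations, we may assume $a=k$ with $0<k\le p/2$. Every basis contains $x=(1/p,1)$, so the fan of $x$ is $[0,S]$, and $t=k/p$. At time $0$ both horizontal arcs are full. The right weight passes from $-z_0$ to the vertical arc $kx-z_0$, so $S=k(1-t)$. By Theorem~\ref{thm:Formula}, $\Theta(a)\ge1$ exactly when $k(1-t)\ge2$, which is the range stated in the theorem.

In this range $p\ge8$, and $[x]$ has order $p$. Take $s_1=0$ and $s_3=(k-2)(1-t)$. Then $s_3\ge2t$ is equivalent to $k(1-t)\ge2$, and $s_3+1-t<S$. So Proposition~\ref{prop:Fan} applies.
\end{proof}

Here is the consequence for general $q$.

\begin{cor}\label{cor:Long}
If some fan lasts for time at least $\frac52$, then $a$ contains infinitely many non-isotopic genus minimizers. If a vector $x$ in one of the bases has $d=1/|X(x)Y(x)|>2$, then all but at most $11p/(d-2)$ classes in $H$ contain infinitely many.
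\end{cor}
\begin{proof}
Let the fan of $x$ have $m$ steps. The other vectors of its bases are the lattice points on an open segment which is a translate of $d\cdot x$, where $d=1/|X(x)Y(x)|$. Hence $d-1\le m<d+1$. Since $|X(x)|\ge1/p$, the order of $[x]$ is at least $p/|Y(x)|\ge d$. Two consecutive steps of the fan last for time
$$\min\{t,\|y\|\}+\min\{t,\|y+t\|\}$$
for some $y\in\bR$. Because $t\le\|y\|+\|y+t\|\le1-t$, this lies between $t$ and $\min\{2t,1-t\}\le\frac23$.

Suppose that $\sigma'-\sigma\ge\frac52$. Then $t>0$ and $m\ge7$, so $[x]$ has order greater than $6$. A left arc is full at some time $s_1<\sigma+t$, and a right arc is full at some time $s_3\in[s_1+2t,\,s_1+1+t)$. Then $s_3+1-t<\sigma+2+t\le\sigma'$, and Proposition~\ref{prop:Fan} applies.

In general the fan lasts for time at least $t(m-1)/2\ge t(d-2)/2$, which is at least $\frac52$ if $t\ge5/(d-2)$. As $a$ ranges over $H$, the value $z_0\wedge x\equiv aqY(x)/p$ is uniformly distributed over a subgroup of $\bR/\bZ$ of order at least $d$. So the proportion of classes with $t<5/(d-2)$ is at most $10/(d-2)+1/d$.
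\end{proof}

For completeness we prove the fact quoted in the introduction; compare \cite{Hed,Ras}.

\begin{prop}\label{prop:Floer}
A knot in $L$ with $2g_r<1$ is Floer simple.
\end{prop}
\begin{proof}
By \eqref{eq:Ni}, the Alexander gradings have spread less than $2$. In each Spin$^c$ structure, $\widehat{HFK}$ is therefore a sum $C_0\oplus C_1$ of two adjacent gradings. A reduced model of $CFK^\infty$ over a field has vertical and horizontal differentials $\partial_v\colon C_1\to C_0$ and $\partial_h\colon C_0\to C_1$. Both have one-dimensional homology, so they have the same rank $r$, and $\dim C_0+\dim C_1=2r+1$. The relation $\partial^2=0$ forces $\partial_v\partial_h=0$ and $\partial_h\partial_v=0$. Hence $\dim C_0$ and $\dim C_1$ are both at least $2r$, and $r=0$.
\end{proof}

\section{Almost all homology classes}\label{sect:Most}

When $p/q$ has bounded partial quotients, the fans may all be too short. We then twist along a commutator instead. For an arc $e$, put $\rho(e)=\xi Y(e)\in\bR/\bZ$.

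\begin{prop}\label{prop:Comm}
Let arcs $f_1,\dots,f_4$ have weight at least $\frac34$ at levels $s_1,\dots,s_4$, respectively, where
$$s_2-s_1\ge1,\qquad s_3-s_2\ge2,\qquad s_4-s_3\ge1.$$
Suppose that $f_4$ is neither horizontal nor vertical, and let $1-\tau$ be its weight. Put $r=\rho(f_1)-\rho(f_2)$ and $r'=\rho(f_3)-\rho(f_4)$. If $\|r\|$, $\|r'\|$ and $\|r\pm r'\|$ are all at least $\tau$, then $a$ contains infinitely many non-isotopic genus minimizers.
\end{prop}
\begin{proof}
Cut along $f_4$, and put $b=[K_+]\notin\{0,a\}$. Choose a base point on the strand $w$ between levels $s_2$ and $s_3$, and consider two closed routes from it. The route $\lambda'$ goes up $w$, over the cap, down $z$, across $f_3$ and down $w$. The route $\lambda$ goes down $w$, across $f_2$, down $z$, across $f_1$ and up $w$. Their classes are $g'=\pm[f_3-f_4]$ and $g=\pm[f_1-f_2]$.

A sheet that follows one of these routes returns rotated through a fraction of a turn. Closing up its path by a meridional arc shows that this fraction is, up to sign, the linking number modulo $1$ of $a$ with the class of the route. The generator $(q/p,1)$ of $H$ crosses the weighted arcs at level $0$ once, so its linking number with $a$ is $\pm\xi$. Hence the two rotations are $\pm r'$ and $\pm r$, however the saddles are placed. In particular, $g$ and $g'$ are nonzero.

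We send a bundle of $p\tau$ sheets around $\lambda'\lambda\lambda'^{-1}\lambda^{-1}$, starting with the bundle that passes over the cap in the gap. It must cross $f_3$ twice, in positions that differ by $\pm r$. It must cross each of $f_1,f_2$ twice, in positions that differ by $\pm r'$. Any two such bundles lie within $p/2+p\tau\le3p/4$ consecutive sheets.

By Lemma~\ref{lem:Rotate}, we can choose the saddles in $[s_3,s_4]$ so that both bundles arriving along $z$ fit among the copies of $f_3$. We then choose those in $[s_2,s_3]$ to do the same for $f_2$, and those in $[s_1,s_2]$ to do the same for $f_1$. Since $s_3-s_2\ge2$, there are two such choices in $[s_2,s_3]$ that differ by moving $p$ saddles.

The total rotation is zero, so the bundle closes up. Two passes along the same piece of a strand, or across the same arc or the cap, differ by a rotation $\pm r$, $\pm r'$ or $\pm r\pm r'$. By hypothesis they use disjoint sheets. So we obtain a stack, which $R^*$ crosses once. The two choices of saddles give two sequences of genus minimizers, $K_N$ and $K_N'$.

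Between levels $s_2$ and $s_3$ the stack passes four times along the strand $w$ and never along $z$. So $K_N'$ is obtained from $K_N$ by a full twist on the strand $w$ together with $4N$ passes of the band. Let $\epsilon_i$ be the direction of the $i$th pass, and let $g_i$ be the class of the part of the band from the first pass to the $i$th. Let $\psi$ be an injective character. The pairs $(\epsilon_i,g_i)$ run $N$ times through $(+,0)$, $(-,g')$, $(+,g+g')$, $(-,g)$, up to an overall sign and translation. Hence
$$
\Big|\sum_i\epsilon_i\psi(g_i)\Big|=N\,|1-\psi(g)|\,|1-\psi(g')|.
$$
In \eqref{eq:Twist}, the pairs involving the strand $w$ contribute $O(N)$. The two sides of a single pass contribute $-\omega_\psi(b)$, and two distinct passes contribute $\epsilon_i\epsilon_jP_{\omega_\psi}(g_j-g_i)$. By \eqref{eq:Pass},
$$
v_{\omega_\psi}(K_N')-v_{\omega_\psi}(K_N)=\pm\,\omega_\psi(b)\Big|\sum_i\epsilon_i\psi(g_i)\Big|^2+O(N).
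$$
This is unbounded, so one of the two sequences contains infinitely many isotopy classes.
\end{proof}

We now look for such arcs. Fix $B>2$, and assume that
\begin{equation}\label{eq:Bounded}
|X(u)Y(u)|\ge1/B\quad\text{for every vector $u$ in the bases $\{u_i,u_i'\}$.}
\end{equation}

\begin{lem}\label{lem:Zoom}
Let $J\subset[0,1]$ be an interval and $0<\tau\le\frac14$. Put $M=4B/|J|$ and $M'=8BM/\tau$, and assume $M'\le p$. There are a point $\lambda\in\Lambda$ with $M\le Y(\lambda)\le2M$, an index $i$ with $M'/2\le h_i\le M'$, and an open interval $J'\subset J$ of length
$$|J'|=\tau/(2M')=\tau^2|J|/(64B^2)$$
with the following property. Whenever $\xi\in J'$, the arc $\lambda-z_0$ is not vertical and has weight at least $1-\tau$ for $\Delta_i$.
\end{lem}
\begin{proof}
Write a basis as $(x_1,y_1)$, $(-x_2,y_2)$. Then $x_1y_2+x_2y_1=1$, so $x_1y_1x_2y_2\le\frac14$. By \eqref{eq:Bounded}, $x_1y_1$ and $x_2y_2$ are at most $B/4$. Thus
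$$(x_1+x_2)(y_1+y_2)\le1+B/2\le B.$$
For each $\eta\in[2,p]$ there is an $i\ge1$ with $\eta/2\le h_i\le\eta$. The parallelogram spanned by the $i$th basis then has height at most $\eta$ and width at most $2B/\eta$. So every closed rectangle of this size contains a lattice point, and every $u\in\Delta_i$ has $|Y(u)|\le\eta$ and $|X(u)|\le2B/\eta$.

Taking $\eta=M$ gives a lattice point $\lambda$ with $X(\lambda)$ in the middle half of $J$ and $Y(\lambda)\in[M,2M]$. Let $J'$ be the open interval of the stated length with left endpoint $X(\lambda)$. Take $i$ corresponding to $\eta=M'$. For $\xi\in J'$ and $u\in\Delta_i$,
$$
|u\wedge(\lambda-z_0)|\le M'\cdot\frac{\tau}{2M'}+\frac{2B}{M'}\cdot2M=\tau.
$$
Now apply \eqref{eq:Weight}.
\end{proof}

\begin{lem}\label{lem:Porous}
There are constants $C\ge1$ and $\kappa>0$, depending only on $B$, such that every interval $J\subset[0,1]$ with $|J|\ge C/p$ has a subinterval of length $\kappa|J|$ with the following property. Every class whose $\xi$ lies in the subinterval satisfies the hypotheses of Proposition~\ref{prop:Comm}.
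\end{lem}
\begin{proof}
We apply Lemma~\ref{lem:Zoom} twelve times, to intervals whose lengths are fixed multiples of $|J|$. We take $C$ large enough that $M'\le p$ each time.

The first eleven applications use $\tau=\frac14$. They give nested intervals $J\supset J_1\supset\dots\supset J_{11}$ and arcs $e_1,\dots,e_{11}$, with $|J_{11}|=c|J|$ for some $c=c(B)$. Each new value of $M$ is at least $64$ times the previous value of $M'$. So the indices $i$ increase, and for $j<j'$ the integer $\nu=Y(e_{j'})-Y(e_j)$ satisfies
$$1/|J|\le\nu\le1/|J_{11}|.$$
Put $\delta=c/880$. The set where $\|\nu\xi\|<2\delta$ meets $J_{11}$ in at most two intervals, each of length at most $4\delta|J|$. Remove these for all $55$ pairs $j<j'$. At least half of $J_{11}$ remains, in at most $111$ pieces, so it contains an interval of length $c|J|/222$. On this interval the values $\rho(e_1),\dots,\rho(e_{11})$ are pairwise at least $2\delta$ apart. Apply Lemma~\ref{lem:Zoom} to it with $\tau=\delta$. This gives an arc $e_{12}$ and the required subinterval.

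For $\xi$ in that subinterval, the distinct arcs $e_1,\dots,e_{12}$ have weight at least $\frac34$ at successive times. Weights sum to $1$ and change at most at unit speed, so consecutive times differ by at least $\frac12$. Take $f_1=e_1$, $f_2=e_3$ and $f_4=e_{12}$. Then $\|r\|\ge2\delta$, and $f_4$ has weight at least $1-\delta$ and is neither horizontal nor vertical. The four choices $f_3=e_7,\dots,e_{10}$ give values of $r'$ that are pairwise at least $2\delta$ apart. At most one of them lies at distance less than $\delta$ from each of $0$, $r$ and $-r$. A remaining choice satisfies all the hypotheses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Most}]
Choose $B>2$ with $11/(B-2)\le\epsilon$. If \eqref{eq:Bounded} fails, then Corollary~\ref{cor:Long} gives the result. Otherwise, take $C$ and $\kappa$ from Lemma~\ref{lem:Porous}, and fix an integer $m>2/\kappa$.

Divide $[0,1]$ into $m$ equal intervals. One of them lies in the subinterval given by Lemma~\ref{lem:Porous}, and we discard it. Repeat this in each remaining interval, for a total of $j$ rounds, where $j$ is the largest integer with $m^{-j}\ge C/p$. We are left with $(m-1)^j$ intervals, each containing at most $2pm^{-j}$ points of $\frac1p\bZ$.

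The map $a\mapsto\xi$ is injective, and by Proposition~\ref{prop:Comm} every discarded point corresponds to a class with infinitely many minimizers. So at most $2p(1-1/m)^j$ nonzero classes have only finitely many. Since $m$ and $C$ depend only on $\epsilon$, we have $j\to\infty$ as $p\to\infty$, uniformly in $q$. This proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baker} K. L. Baker, {\it Small genus knots in lens spaces have small bridge number}, Algebr. Geom. Topol. 6 (2006), 1519--1621.

\bibitem{BGH} K. L. Baker, J. E. Grigsby and M. Hedden, {\it Grid diagrams for lens spaces and combinatorial knot Floer homology}, Int. Math. Res. Not. (2008), Art. ID rnm024.

\bibitem{BW} G. E. Bredon and J. W. Wood, {\it Non-orientable surfaces in orientable $3$--manifolds}, Invent. Math. 7 (1969), 83--110.

\bibitem{CG} D. Calegari and C. Gordon, {\it Knots with small rational genus}, Comment. Math. Helv. 88 (2013), 85--130.

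\bibitem{FH} W. Floyd and A. Hatcher, {\it Incompressible surfaces in punctured-torus bundles}, Topology Appl. 13 (1982), 263--282.

\bibitem{GLL} J. E. Greene, S. Liang and J. Luecke, {\it Genus zero simple knots}, arXiv:2611.13440.

\bibitem{GL} J. E. Greene and J. Luecke, {\it Fibered simple knots}, arXiv:2106.08485.

\bibitem{GN} J. E. Greene and Y. Ni, {\it Non-simple genus minimizers in lens spaces}, arXiv:1305.0517.

\bibitem{Hed} M. Hedden, {\it On Floer homology and the Berge conjecture on knots admitting lens space surgeries}, Trans. Amer. Math. Soc. 363 (2011), 949--968.

\bibitem{KL} P. Kirk and C. Livingston, {\it Type 1 knot invariants in $3$--manifolds}, Pacific J. Math. 183 (1998), 305--331.

\bibitem{Ni} Y. Ni, {\it Link Floer homology detects the Thurston norm}, Geom. Topol. 13 (2009), 2991--3019.

\bibitem{NW} Y. Ni and Z. Wu, {\it Heegaard Floer correction terms and rational genus bounds}, Adv. Math. 267 (2014), 360--380.

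\bibitem{Os} J. Osoinach, {\it Manifolds obtained by surgery on an infinite number of knots in $S^3$}, Topology 45 (2006), 725--733.

\bibitem{Ras} J. Rasmussen, {\it Lens space surgeries and L-space homology spheres}, arXiv:0710.2531.

\bibitem{Tu} V. Turaev, {\it A function on the homology of $3$--manifolds}, Algebr. Geom. Topol. 7 (2007), 135--156.

\end{thebibliography}

\end{document}
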